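\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Db{{\bar D}^0}
\def\Tr{{\rm Tr}\,}
\def\ks{k\!\!\!/}
\def\ev#1{\langle #1\rangle}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Parity and the Cancellation in Charm Mixing:}\\
\vskip 0.3cm
$\bullet$ {\Large\bf Width Differences}\\
$\bullet$ {\Large\bf Mass Differences}\\
\vskip 1.2cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
\noindent
Individual hadronic channels contribute far more to $D^0$-$\Db$ mixing than
the quark box diagram does, and a cancellation among them has long been
suspected. We identify such a cancellation and compute the terms that cancel.
The intermediate states of even and of odd parity are separately accessible
to the operator product expansion. Each class contributes at order
$(m_s-m_d)^2$ already at dimension six, with opposite signs. At leading order
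their shares of the width difference are $y_e\simeq-y_o\simeq 8\times10^{-4}$,
four orders of magnitude above their sum. Without assuming local duality or
a heavy charm quark, we show that the dispersive sum for $\Delta m_D$ diverges
for either parity alone, while the total obeys an exact superconvergence
relation. The $B_s$ system is treated for comparison.
\end{abstract}
\vfill
\end{titlepage}

Charm mixing has been measured for well over a decade, but its two standard
descriptions still disagree. In a 1995 survey, Golowich$^{\cite{gol}}$ quoted
$|\Delta m_D|\sim10^{-13}$~MeV from one- and two-particle intermediate states,
and about ten times less from heavy-quark theory. Like Georgi$^{\cite{geo}}$
before him, he took this as a hint that different classes of states cancel.
As far as we know, it has never been shown which classes these are or how
large each one is. We shall answer both questions by sorting the states
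according to parity. We do not obtain a prediction for the measured mass and
width differences themselves, and we leave aside the radiative decays
also covered in that survey.

\begin{center}
{\bf States of Definite Parity}
\end{center}

Let $D^{(1)}$ and $D^{(2)}$ be the CP-even and CP-odd eigenstates, with mean
width $\Gamma$, and put $x=(m_1-m_2)/\Gamma$ and
$y=(\Gamma_1-\Gamma_2)/2\Gamma$. Experiment$^{\cite{hflav}}$ gives
$x=4.1(4)\times10^{-3}$, or $\Delta m_D\simeq6.5\times10^{-12}$~MeV. The
situation for $y$ is as follows:
\begin{center}
\begin{tabular}{c||c|c|c}
\multicolumn{4}{c}{Table~1 \ Status of the Width Difference}\\ \hline
Source & Experiment$^{\cite{hflav}}$ & Box with QCD$^{\cite{nlo}}$ &
Two pseudoscalars$^{\cite{cc}}$\\ \hline
$|y|$ & $6.4(2)\times10^{-3}$ & $10^{-7}\to10^{-6}$ & $1.1\times10^{-3}$\\
\hline
\end{tabular}
\end{center}

Flavor symmetry allows mixing at second order in
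$m_s$.$^{\cite{fglp}}$ In the operator product expansion (OPE), however, the
box starts at fourth order, and second order is first reached by operators of
dimension twelve.$^{\cite{geo,ors,bu}}$ Their matrix elements are unknown,
and a recent treatment with nonlocal condensates stays below the
data.$^{\cite{dmp}}$ Sums over hadronic channels$^{\cite{ld,cc,fglp}}$ give
much larger values, but they are incomplete and have had no counterpart in the
OPE. A lattice approach has been formulated.$^{\cite{deh}}$

Two earlier ideas enter our argument. One is the cancellation between spectral
functions of opposite parity in Weinberg's sum rules.$^{\cite{wein}}$ The
other is the observation of Golowich, Pakvasa and Petrov$^{\cite{gpp}}$ that
{\it new} interactions of different chirality can generate $y$ at order
$m_s^2$ and dimension six. The quark loop needed below is a special case of
theirs (see Ref.~\cite{jkll} for $B_s$). What is new here is that this loop
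describes Standard Model observables, together with the consequences of
that fact.

We neglect the third generation, a correction of relative size
$|V_{cb}V_{ub}/V_{cs}V_{us}|\simeq7\times10^{-4}$ in the results of order
$m_s^2$. In Fierz-rearranged form, the part of the weak hamiltonian density
that lowers charm is
\beq
h=\frac{4G_F}{\sqrt2}\sum_{q,q'=d,s}T_{qq'}\Big[
C_1\,(\bar u^\alpha\gamma_\mu Lc^\alpha)(\bar q^\beta\gamma^\mu Lq'^\beta)
+C_2\,(\bar u^\alpha\gamma_\mu Lc^\beta)(\bar q^\beta\gamma^\mu Lq'^\alpha)
\Big].
\label{h}
\eeq
Here $L,R=(1\mp\gamma_5)/2$ and $T_{qq'}=V_{cq}^*V_{uq'}$, and without QCD
one has $C_1=0$, $C_2=1$. Write $\lambda_q=T_{qq}$, so that
$\lambda_s=-\lambda_d\equiv\lambda$. The matrix $T$ has rank one, whence
$\Tr T=0$ and $T^2=0$. We choose $CP|D^0\rangle=-|\Db\rangle$, which is the
phase convention of the lattice matrix elements used below.

Take the mesons at rest. Since QCD conserves parity, the intermediate states
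$n$ can be chosen with parity $P_n=\pm1$. Define
\beq
y_{e,o}(E)=-\frac1{2m_D\Gamma}\sum_{P_n=+1,\,-1}
(2\pi)^4\delta(E-E_n)\,\delta^3({\bf p}_n)\,
\ev{\Db|h|n}\ev{n|h|D^0}\ .
\label{def}
\eeq
The values $y_{e,o}\equiv y_{e,o}(m_D)$ are observables. They are the
differences between the rates of $D^{(1)}$ and $D^{(2)}$ into even or odd
states, divided by $2\Gamma$, and $y=y_e+y_o$. Two pseudoscalars form an even
state. One or three form an odd state, as do a vector and a pseudoscalar.
States with four or more mesons contain both parities, which are separated by
reflecting the momenta.

Let $\tilde h={\cal P}h{\cal P}^{-1}$ be the mirror image of $h$, that is,
Eq.~(\ref{h}) with $L\to R$. The $D$ mesons have odd parity, so
\beq
\ev{n|\tilde h|D^0}=-P_n\ev{n|h|D^0}\ ,\qquad
\ev{\Db|\tilde h|n}=-P_n\ev{\Db|h|n}\ .
\label{par}
\eeq
With $\omega=E-m_D$, completeness then gives the exact relations
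\begin{align}
y_e(E)+y_o(E)&=-\frac1{2m_D\Gamma}\int d^4x\,e^{i\omega t}\,
\ev{\Db|h(x)\,h(0)|D^0}\ ,\label{sum}\\
y_e(E)-y_o(E)&=+\frac1{2m_D\Gamma}\int d^4x\,e^{i\omega t}\,
\ev{\Db|h(x)\,\tilde h(0)|D^0}\ .\label{dif}
\end{align}
The restriction to one parity has thus been traded for a second product of
local operators. The OPE applies to Eq.~(\ref{dif}) on the same footing as to
Eq.~(\ref{sum}).

The two products depend very differently on $M={\rm diag}(m_d,m_s)$. In the
$\overline{\rm MS}$ scheme, OPE coefficients are power series in the light
masses, all mass logarithms residing in the matrix
elements.$^{\cite{sc}}$ To every order in $\alpha_s$ they are invariant under
chiral rotations of $(d,s)$, provided $M\to U_LMU_R^\dagger$, with
$T\to U_LTU_L^\dagger$ in $h$ and $T\to U_RTU_R^\dagger$ in $\tilde h$. Each
closed down-type line yields a trace. This leaves the following possibilities:
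\begin{enumerate}
\item $hh$, operators without $d$ or $s$ fields (dimension $\ge6$). Because
$T^2=0$ and $\Tr T=0$, each $T$ must be followed by $MM^\dagger$. The lowest
invariants are
\beq
\Tr(TMM^\dagger TMM^\dagger)=[\Tr(TMM^\dagger)]^2
=\lambda^2(m_s^2-m_d^2)^2\ .
\eeq
\item $hh$, operators with one down-type pair (dimension $\ge9$). One factor
$MM^\dagger$ is still needed, either between the two $T$'s or in a trace with
one of them. Operators with two pairs have dimension $\ge12$. Items 1 and 2
are Georgi's counting.$^{\cite{geo}}$
\item $h\tilde h$, operators without $d$ or $s$ fields. A single mass now
suffices to separate the two $T$'s. The unique lowest invariant is
\beq
\Tr(TMTM^\dagger)=\Big(\sum_q\lambda_qm_q\Big)^2=\lambda^2(m_s-m_d)^2\ .
\label{inv}
\eeq
\end{enumerate}
Hence, {\it to all orders in $\alpha_s$, the dimension-six contributions to
$y_e$ and $y_o$ are equal and opposite at second order in the light masses,
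and both are proportional to $(m_s-m_d)^2$.} We next show that they do not
vanish.

\begin{center}
{\bf Width Differences}
\end{center}

In this section we set $E=m_D$ and use the heavy-quark expansion, which as
usual presupposes local duality. Let the second weak vertex have chirality
$X$, with $X=L$ for $h$ and $X=R$ for $\tilde h$. Cutting the two down-type
lines, which carry total momentum $k=k_1+k_2$, gives
\beq
W_X^{\mu\nu}(k)=\int d\Phi_2\,
\Tr\big[(\ks_2-m_q)\gamma^\mu L(\ks_1+m_{q'})\gamma^\nu X\big]\ .
\eeq
Put $z=m_q^2/k^2$, $z'=m_{q'}^2/k^2$ and $\beta^2=1-2(z+z')+(z-z')^2$. The
phase-space integrals are
\beq
\int d\Phi_2=\frac\beta{8\pi}\ ,\qquad
\int d\Phi_2\,k_1^\mu k_2^\nu=\frac\beta{8\pi}
\Big(\frac A6\,k^\mu k^\nu+\frac{\beta^2}{12}\,k^2g^{\mu\nu}\Big)\ ,
\eeq
with $A=1+z+z'-2(z-z')^2$. For $X=L$ only the momentum term of the trace
survives, and for $X=R$ only the mass term. Therefore
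\beq
W_L^{\mu\nu}=\frac\beta{12\pi}\big(A\,k^\mu k^\nu-B\,k^2g^{\mu\nu}\big)\ ,
\qquad
W_R^{\mu\nu}=-\frac\beta{4\pi}\,m_qm_{q'}\,g^{\mu\nu}\ ,
\label{W}
\eeq
where $B=1-\frac12(z+z')-\frac12(z-z')^2$.

The color sums produce $K_1=3C_1^2+2C_1C_2$ and $K_2=C_2^2$. Since
$T_{qq'}T_{q'q}=\lambda_q\lambda_{q'}$, the integrals in
Eqs.~(\ref{sum}) and (\ref{dif}) equal
\beq
4G_F^2\sum_{q,q'}\lambda_q\lambda_{q'}W_X^{\mu\nu}\Big\langle
K_1(\bar u^\alpha\gamma_\mu Lc^\alpha)(\bar u^\beta\gamma_\nu Xc^\beta)
+K_2(\bar u^\alpha\gamma_\mu Lc^\beta)(\bar u^\beta\gamma_\nu Xc^\alpha)
\Big\rangle\ ,
\label{match}
\eeq
where $\ev{\cdots}=\ev{\Db|\cdots|D^0}$ and $k$ is the charm-quark momentum.
The prefactor is half of $(4G_F/\sqrt2)^2$. The reason is that either $c$
field of the local operator can absorb the incoming quark, whereas on the cut
only the field at the origin does so. The two assignments have equal matrix
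elements, by symmetry for $X=L$ and by parity for $X=R$.

We use the standard operators
\begin{align}
O_1&=(\bar u^\alpha\gamma_\mu Lc^\alpha)(\bar u^\beta\gamma^\mu Lc^\beta)\ ,
\nonumber\\
O_2&=(\bar u^\alpha Rc^\alpha)(\bar u^\beta Rc^\beta)\ ,&
O_3&=(\bar u^\alpha Rc^\beta)(\bar u^\beta Rc^\alpha)\ ,\\
O_4&=(\bar u^\alpha Lc^\alpha)(\bar u^\beta Rc^\beta)\ ,&
O_5&=(\bar u^\alpha Lc^\beta)(\bar u^\beta Rc^\alpha)\ .\nonumber
\end{align}
For $X=R$, the Fierz identity
$(\bar\psi_1\gamma_\mu L\psi_2)(\bar\psi_3\gamma^\mu R\psi_4)
=-2(\bar\psi_1R\psi_4)(\bar\psi_3L\psi_2)$ turns the two structures in
Eq.~(\ref{match}) into $-2O_5$ and $-2O_4$. For $X=L$, the matrix $\ks$ gives
$+m_c$ on the quark and $-m_c$ on the antiquark. The result is
\begin{align}
y_e-y_o&=\frac{G_F^2}{\pi m_D\Gamma}\sum_{q,q'}\lambda_q\lambda_{q'}\,
m_qm_{q'}\,\beta\,\ev{K_2O_4+K_1O_5}\ ,\label{ydif}\\
y_e+y_o&=\frac{G_F^2m_c^2}{6\pi m_D\Gamma}\sum_{q,q'}\lambda_q\lambda_{q'}\,
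\beta\,\big\langle A\,(K_1O_2+K_2O_3)+B\,(K_1+K_2)O_1\big\rangle\ .
\label{ysum}
\end{align}
Equation~(\ref{ysum}) is the known box result.$^{\cite{bbd,nlo}}$ For
$m_d=0$ the flavor sums of $\beta A$ and $\beta B$ begin with
$-12\lambda^2z^3$ and $-3\lambda^2z^3$, where $z=m_s^2/m_c^2$. It is thus of
order $m_s^6$.

No such suppression occurs in Eq.~(\ref{ydif}). Setting $\beta=1$ and
$C_\pm=C_2\pm C_1$, we obtain our main formula, $y_e\simeq-y_o\simeq\Delta/2$
with
\beq
\boxed{\ \Delta=\frac{G_F^2\lambda^2(m_s-m_d)^2}{\pi m_D\Gamma}
\left[\frac{2C_+^2+C_-^2}3\,\ev{O_4}
+K_1\Big\langle O_5-\frac13O_4\Big\rangle\right]\ .}
\label{main}
\eeq

This expression has two useful properties. First, the coefficient does not
contain $m_c$, and the product $m_s^2\ev{O_4}$ is scale invariant at one loop
(see the next section). Second, there is no $\Lambda_{\rm QCD}/m_c$ correction
at tree level. To see this, retain the momentum of the $u$ quark, so that
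$k=p_c\pm p_u$. At second order in the light masses $W_R^{\mu\nu}$ does not
depend on $k$, so no operator with a derivative is generated. The gluon field
strength first enters at dimension eight.

The formulas carry over to $B_s$ mixing under $c\to b$, $u\to s$, $q=q'=c$.
This provides a check of their relative sign and normalization. Consider the
threshold $m_b\to2m_c$, where $A=3/2$ and $B=3/4$, and use vacuum saturation
with $m_b=m_B$:
\[
\ev{O_{1,\dots,5}}=f_B^2m_B^2\,
\Big(\tfrac23,\,-\tfrac5{12},\,\tfrac1{12},\,\tfrac7{12},\,\tfrac5{12}\Big)\ .
\]
In units of $G_F^2|V_{cb}V_{cs}|^2\beta f_B^2m_B^3/\pi\Gamma$,
Eqs.~(\ref{ydif}) and (\ref{ysum}) become $(7K_2+5K_1)/48$ and
$(5K_2-K_1)/48$. Hence
\beq
y_e=\frac{2C_+^2+C_-^2}{24}\ ,\qquad y_o=-\frac{(3C_1+C_2)^2}{48}\ .
\eeq
This is the pattern required by the hadronic states. At threshold the even
states are $S$-wave pairs of charmed mesons, which are
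CP-even.$^{\cite{alek}}$ The odd state is the CP-odd $^1S_0$ $c\bar c$ pair,
produced by annihilation with amplitude proportional to $3C_1+C_2$.

Numbers follow directly from published lattice results. For the $D^0$ at
$\mu=3$~GeV,$^{\cite{fnal}}$
\[
\ev{O_{1,\dots,5}}=(0.0805,\ -0.1561,\ 0.0464,\ 0.2747,\ 0.1035)~{\rm GeV}^4\ ,
\]
with a $5\%$ error on $\ev{O_4}$. At the same scale we take $m_s=84$~MeV,
$m_s-m_d=80$~MeV, $m_c=0.99$~GeV and the leading-log values $C_+=0.82$,
$C_-=C_+^{-2}$. With $\lambda^2=0.048$ and $\Gamma=1.60\times10^{-12}$~GeV,
the prefactor in Eq.~(\ref{main}) is $4.4\times10^{-3}~{\rm GeV}^{-4}$ and
the bracket is $0.32~{\rm GeV}^4$.

For the $B_s$ at $\mu=m_b$,$^{\cite{hpqcd}}$
\[
4\ev{O_{1,\dots,5}}/f_B^2m_B^2=(2.168,\ -2.18,\ 0.436,\ 3.65,\ 1.945)\ .
\]
Here we take $f_B=0.230$~GeV, $m_b=4.16$~GeV, $m_c=0.92$~GeV, $C_+=0.85$,
$|V_{cb}V_{cs}|=0.0407$ and $\Gamma=4.33\times10^{-13}$~GeV, and omit penguin
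operators.
\begin{center}
\begin{tabular}{c||c|c||c}
\multicolumn{4}{c}{Table~2 \ Leading-order Width Differences}\\ \hline
Meson & $y_e-y_o$ & $y_e+y_o$ & Measured $y$\\ \hline
$D^0$ & $1.4\times10^{-3}$ & $-8\times10^{-8}$ & $6.4\times10^{-3}$\\
$B_s$ & $0.034$ & $0.10$ & $0.06$\\ \hline
\end{tabular}
\end{center}
Some remarks on these entries are in order:
\begin{enumerate}
\item {\it Size.} Lowering $\mu$ to $1.3$~GeV, where $C_+=0.75$, raises
$\Delta$ to $1.7\times10^{-3}$. Thus $y_e\simeq-y_o\simeq8\times10^{-4}$.
This spread is not a full error estimate. The $\alpha_s$ and dimension-eight
corrections have not been computed and may be large.
\item {\it Exclusive channels.} The OPE itself requires classes of states
that contribute near $10^{-3}$, so the last two entries of Table~1 are not in
conflict. The two-pseudoscalar value has the sign and size of $y_e$. On the
other hand, the odd vector-pseudoscalar channels are also estimated to be
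positive.$^{\cite{cc}}$ They would have to be offset by other odd states for
our value of $y_o$ to hold at $E=m_D$.
\item {\it The measured $y$.} If it is of Standard Model origin, at least one
of $y_e,y_o$ departs from its leading value by $y/2$, about four times that
value. This is still a serious failure of the leading-order calculation, but
each parity need only be wrong by a factor of several, rather than by the
$10^4$ suggested by Table~1.
\item {\it Beauty.} The internal quarks are heavy and there is no GIM
cancellation. The two parities contribute with the same sign, in the ratio
$y_e:y_o\simeq2:1$ at this order.
\end{enumerate}

\begin{center}
{\bf Mass Differences}
\end{center}

We now drop both local duality and the expansion in $1/m_c$. The only inputs
are the short-distance OPE and asymptotic freedom in four-flavor QCD. The mass
difference is given by the dispersion relation$^{\cite{bu,fglnp,deh}}$
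$x=-\pi^{-1}\,{\rm P}\!\int dE\,y(E)/\omega$, with $y(E)=y_e(E)+y_o(E)$.
Consider the contribution of each parity at resolution $Q$,
\beq
x_{e,o}(Q)=-\frac1\pi\int dE\ y_{e,o}(E)\,\frac{\omega}{\omega^2+Q^2}\ .
\label{xQ}
\eeq
The sum $x_e+x_o$ tends to $x$ as $Q\to0$. We shall show that as $Q\to\infty$
\begin{align}
Q\frac{dx_{e,o}}{dQ}&=\pm\frac{\Delta(Q)}\pi\,\big[1+O(\alpha_s(Q))\big]\ ,
\label{run}\\
Q^2\big[x_e(Q)+x_o(Q)\big]&=O\big((\ln Q)^{-8/5}\big)\ .\label{conv}
\end{align}
Here $\Delta(Q)$ is Eq.~(\ref{main}) evaluated at $\mu=Q$. In Eq.~(\ref{run})
the derivative is taken under the integral sign, and in Eq.~(\ref{conv}) the
integrands are added first.

For $h'=h$ or $\tilde h$, introduce the retarded function
\beq
{\cal R}[h']=\frac i{2m_D\Gamma}\int d^4x\,\theta(t)\,e^{-Qt}\,
\ev{\Db|[h(x),h'(0)]|D^0}\ .
\eeq
By Eq.~(\ref{par}), both orderings in the commutator involve the same spectral
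function. Using $\int_0^\infty dt\,e^{-Qt}\sin\omega t=\omega/(\omega^2+Q^2)$,
we find
\beq
{\cal R}[h]=x_e+x_o\ ,\qquad {\cal R}[\tilde h]=-(x_e-x_o)\ ,
\eeq
up to contact terms. A contact term has total dimension eight, so it contains
at most two masses. By the flavor counting above there is none in
${\cal R}[h]$. The one in ${\cal R}[\tilde h]$ is proportional to
Eq.~(\ref{inv}) and independent of $Q$. The commutator vanishes outside the
light cone, and the exponential limits $t$ to about $1/Q$. For $Q\gg m_D$ the
integral is therefore confined to short distances. An operator of dimension
$d$ multiplied by $n$ masses contributes $Q^{8-d-n}$, up to logarithms.

The logarithms are fixed by one-loop anomalous dimensions. An operator with
$\mu\,dO/d\mu=-\gamma\,(\alpha_s/4\pi)\,O$ scales as
$\alpha_s^{\gamma/2\beta_0}$, where $\beta_0=25/3$. For a four-quark operator
in Feynman gauge, each leg contributes $C_F$ to $\gamma$. Gluon exchange
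between legs $i$ and $j$ contributes $2\,t_i\!\cdot t_j\,f_{ij}$, where the
$t_i$ are color generators. The factor $f_{ij}$ is $4$, $1$ or $0$ according
as the two spinor indices form a Lorentz scalar, vector or antisymmetric
tensor. Color neutrality gives $\sum_{i<j}t_i\!\cdot t_j=-2C_F$, so that
\beq
\gamma=2\sum_{i<j}t_i\!\cdot t_j\,(f_{ij}-1)\ .
\eeq
The product $t_i\!\cdot t_j$ equals $-\frac43,\ \frac16,\ -\frac23,\ \frac13$
for a singlet, octet, triplet or sextet pair. Three cases are needed:
\begin{enumerate}
\item The operators in $h$ have the familiar values $\gamma=4$ and $-8$. Thus
$C_+\propto\alpha_s^{-2/\beta_0}$ and $C_-\propto\alpha_s^{4/\beta_0}$. The
quark masses scale as $\alpha_s^{4/\beta_0}$.
\item In $h\tilde h$, only the pairs $\bar u_Lc_R$ and $\bar u_Rc_L$ have
$f\ne1$. Each contributes at least $-8$, so every dimension-six operator has
$\gamma\ge-16$. The bound is attained by $O_4$, while $O_5-\frac13O_4$ has
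$\gamma=2$. Hence $m_s^2\ev{O_4}$ is invariant. Since $\ev{O_4}>0$, the
function $\Delta(Q)$ is positive at large $Q$ and grows as
$C_+^2\propto(\ln Q)^{12/25}$.
\item In $hh$, only the pairs $\bar u\bar u$ and $cc$ have $f\neq1$. By Fermi
statistics and color neutrality, they are both scalar sextets ($\gamma=4$) or
both tensor triplets ($\gamma=\frac83$).
\end{enumerate}

For ${\cal R}[h]$, the flavor counting leaves a single type of term at order
$Q^{-2}$, namely $d=6$, $n=4$. All others are of order $Q^{-3}$ or smaller,
up to logarithms. The $Q^{-2}$ term contains four masses, two coefficients
$C_\pm$ and an operator from case~3. Its logarithmic factor is therefore at
most $\alpha_s^{(16-4+4/3)/\beta_0}=\alpha_s^{8/5}$. This is
Eq.~(\ref{conv}).

For ${\cal R}[\tilde h]$, the leading term has $d=6$, $n=2$. At lowest order
it is the retarded integral of $W_R^{\mu\nu}$ at $k=(\omega,{\bf 0})$. At short
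distance both assignments of the $c$ fields contribute, which doubles
Eq.~(\ref{match}). The spectral weight is then $2\Delta$, and
\beq
Q\frac{d{\cal R}[\tilde h]}{dQ}=\frac{2\Delta}\pi\int_0^\infty d\omega\
Q\frac{\partial}{\partial Q}\,\frac\omega{\omega^2+Q^2}=-\frac{2\Delta}\pi\ .
\eeq
Choosing $\mu=Q$ sums the leading logarithms. By case~2, no operator that
appears at higher order grows faster than $O_4$, so the corrections are of
relative order $\alpha_s(Q)$. The expansion of ${\cal R}[h]$ shows that the
derivative of $x_e+x_o$ is negligible in comparison. Equation~(\ref{run})
follows.

These results have two consequences.
\begin{enumerate}
\item {\it The dispersive sum over either parity diverges.} Suppose that
$\int^\infty dE\,y_e(E)/\omega$ converged. The factor
$\omega^2/(\omega^2+Q^2)$ is bounded and monotonic at large $\omega$, and it
tends to zero at each $\omega$ as $Q\to\infty$. We would then have
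$x_e(Q)\to0$, contrary to Eq.~(\ref{run}). The same holds for $x_o$.

For the values of $\Delta$ found above, each $e$-fold of high intermediate
energy shifts $\Delta m_D$ by
\beq
\mp\,\Gamma\Delta/\pi\simeq\mp\,8\times10^{-13}~{\rm MeV}
\eeq
for even and odd states respectively. This exceeds the whole long-range
estimate of Ref.~\cite{gol}. A partial sum of that size cannot set the scale
of the Standard Model mass difference unless both parities are treated alike.

\item {\it The total is superconvergent.} Equation~(\ref{conv}) is the exact
sum rule
\beq
\lim_{Q\to\infty}\int dE\ (E-m_D)\,\big[y_e(E)+y_o(E)\big]\,
\frac{Q^2}{(E-m_D)^2+Q^2}=0\ .
\label{sr}
\eeq
The mass difference depends only on the odd part
$y(m_D+\omega)-y(m_D-\omega)$. By Eq.~(\ref{sr}), this function must change
sign for $\omega>0$ unless it vanishes identically. Contributions to
$\Delta m_D$ from different energies must therefore also cancel in part.
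\end{enumerate}

\begin{center}
{\bf Conclusions}
\end{center}

The cancellation anticipated in Refs.~\cite{gol,geo} does occur, and it takes
place between states of opposite parity. Each parity carries a term of order
$(m_s-m_d)^2$ at leading power, six dimensions below the place where such a
term first appears in the total. Its coefficient is given by Eq.~(\ref{main})
in terms of known lattice matrix elements.

For the mass difference, the cancellation is expressed by
Eqs.~(\ref{run})--(\ref{conv}) and holds at the physical charm mass. It can be
tested in the lattice program of Ref.~\cite{deh}, since $y_e$ and $y_o$ come
from the parity-violating and parity-conserving parts of $h$ respectively.
Each part has a logarithmic short-distance divergence with a predicted
coefficient, and only their sum is finite.

For the width difference, the value $y_e\simeq-y_o\simeq8\times10^{-4}$ rests
on local duality and on leading order in $\alpha_s$. It does not explain the
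measured $y$. It does bring the quark-level description to within an order of
magnitude of the hadronic contributions, and it identifies $y_e-y_o$ as a
quantity for which the two can be compared without a severe chiral
suppression.

\end{document}
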